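# Uniform estimates for grafting semi-infinite cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mondello proved that grafting semi-infinite cylinders onto bordered hyperbolic surfaces is a homeomorphism of Teichmüller spaces, and that it extends continuously to infinite boundary length. We strengthen both statements. The map is bi-Lipschitz for the Weil–Petersson metrics, with constants independent of the topology. It carries the Weil–Petersson symplectic form to an explicit Kähler form. Finally, the spine of a surface stays at bounded distance from the Strebel graph of its grafting, for all surfaces of a given topology and all boundary lengths. This gives the optimal rate for Mondello's interpolation between the two classical triangulations.

## 1. Introduction

Fix $g\ge0$ and $n\ge1$ with $3g-3+n>0$, and put $|\chi|=2g-2+n$. Let $\mathcal T$ be the Teichmüller space of hyperbolic surfaces $\Sigma$ of genus $g$ with geodesic boundary components $C_1,\dots,C_n$. Let $\mathcal T(L)$ be the locus where the boundary lengths are $L=(L_1,\dots,L_n)\in(0,\infty)^n$. Write
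$$L_*=\max_i L_i,\qquad t=\sum_i L_i .$$
Gluing a flat half-cylinder $Z_i=C_i\times[0,\infty)$ to each $C_i$ gives a punctured Riemann surface $X=\operatorname{gr}\Sigma\in\mathcal T_{g,n}$.

There are two associated weighted arc systems, each of total weight $t/2$.

- $w_\Sigma$ is dual to the spine of $\Sigma$, that is, to the cut locus of the boundary. The weight of an arc is the length of either projection of its dual edge to $\partial\Sigma$.
- $w_X$ is dual to the critical graph of the Strebel differential on $X$ with perimeters $L$ [St]. The weights are the edge lengths.

For $L=tp$ with $p\in\Delta^{n-1}$, set $\Psi_t(X,p)=2w_\Sigma/t$ and $\Psi_\infty(X,p)=2w_X/t$.

### Previous results

**Theorem (Mondello [Mo]).** *The map $(\operatorname{gr},L):\mathcal T\to\mathcal T_{g,n}\times(0,\infty)^n$ is a real-analytic diffeomorphism. It extends to a homeomorphism of augmented Teichmüller spaces, and also over $t=\infty$. The maps $\Psi_t$, $0\le t\le\infty$, form a continuous family of triangulations joining that of Penner–Bowditch–Epstein to that of Harer–Mumford–Thurston.*

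The proof adapts Scannell–Wolf [SW] and gives no bound on the differential. The closest quantitative results I know are the following.

- Choi–Dumas–Rafi [CDR] prove a one-sided Lipschitz bound, in the Teichmüller metric, for grafting along measured laminations.
- Jiang–Liu–Pan [JLP] show that $\mathcal T(L)$ and $\mathcal T_{g,n}$ are almost isometric for Teichmüller and Thurston-type metrics. Their additive errors depend on $L$ and on the topology.
- Dumas [Du] and Mondello [Mo] compare grafted and flat structures on a *fixed* Riemann surface. Do [Do] and Talbott [T] compare a surface with long boundary to its own spine.
- Fırat [Fi] and Colville–Harrison–Maloney–Namjou [CHMN] compute volumes of bordered moduli spaces numerically from a conjectural Liouville potential, without establishing a Kähler structure. The preprint [KS] proposes different complex structures on $\mathcal T(L)$, obtained by attaching handles.

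### New results

On both $\mathcal T$ and $\mathcal T_{g,n}$, let $\|\cdot\|$ be the Weil–Petersson norm: $\|\mu\|^2=\int|\mu|^2dA$ for a harmonic Beltrami differential $\mu$. The letters $C,c$ denote positive absolute constants.

**Theorem A (bi-Lipschitz bounds).**

(a) *For every vector $v$ tangent to $\mathcal T(L)$,*
$$\frac{\|v\|^2}{1+6L_*^2}\ \le\ \|d\operatorname{gr}(v)\|^2\ \le\ \Big(1+\frac{L_*}{2\pi}\cosh\frac{L_*}2\Big)\|v\|^2 .$$

(b) *For every $R>0$, the map*
$$(\operatorname{gr},\sqrt{L_1},\dots,\sqrt{L_n}):\{L_*\le R\}\longrightarrow\mathcal T_{g,n}\times(0,\sqrt R\,]^n$$
*is $Ce^R$-bi-Lipschitz. So is its extension to the augmented Teichmüller spaces.*

Let $Q(X)=T_X^*\mathcal T_{g,n}$ be the space of integrable holomorphic quadratic differentials. Let $z=x+iy$, with $y\ge0$, be the flat coordinate on $Z_i$. Write $|dz|/\psi$ for the hyperbolic metric on $\Sigma$, and extend $\psi$ by $\psi=\cos y$ on each $Z_i$. Define
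$$\|q\|_L^2=\int_X|q|^2\psi^2\,dx\,dy,\qquad q\in Q(X).$$
We also write $\|\cdot\|_L$ and $\langle\cdot,\cdot\rangle_L$ for the dual Hermitian metric on tangent vectors.

Let $\omega_L$ be the push-forward under $\operatorname{gr}$ of the Weil–Petersson (Fenchel–Nielsen) symplectic form of $\mathcal T(L)$. Let $\omega_0$ be the Weil–Petersson form of $\mathcal T_{g,n}$.

**Theorem B (Kähler structure).** *For every $L$, the form $\omega_L$ is Kähler for the standard complex structure of $\mathcal T_{g,n}$. Explicitly, $\omega_L(a,b)=2\operatorname{Im}\langle b,a\rangle_L$. Moreover,*
$$\omega_0<\omega_L\le(1+6L_*^2)\,\omega_0 .$$

**Theorem C (spines and Strebel graphs).** *There is a constant $C_\chi$, depending only on $\chi$, such that for all $\Sigma\in\mathcal T$,*
$$\sum_\alpha|w_\Sigma(\alpha)-w_X(\alpha)|\le\min\Big\{C_\chi,\ C|\chi|\sqrt{\log(2+t/|\chi|)}\Big\}.$$
*Hence $\|\Psi_t-\Psi_\infty\|_{\ell^1}\le2C_\chi/t$, uniformly in $(X,p)$. By continuity this also holds for nodal surfaces and for $p\in\partial\Delta^{n-1}$.*

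Section 6 shows that the order $L_*^2$ in Theorem B and the rate $1/t$ in Theorem C are optimal. It also shows that the upper constant in Theorem A(a) must grow exponentially. I do not determine the best exponent.

We use Mondello's theorem for the smoothness, bijectivity and continuous extension of $\operatorname{gr}$. The singular metric $|dz|/|\psi|$ occurs in Hadasz–Jaskólski [HJ]. Using such a metric to define a positive form on quadratic differentials goes back to Faltings's work on real projective structures [Fa]. For collar lemmas and hyperbolic trigonometry see [B].

## 2. The inverse of the differential

### Conventions

Put $Z=\bigcup Z_i$. The subsurface $\hat\Sigma=\Sigma\cup\{0\le y<\pi/2\}$, with the metric $|dz|/\psi$, is a complete hyperbolic surface with funnels. Its annular cover associated with $C_i$ is $\{|y|<\pi/2\}/L_i\mathbb Z$, with metric $|dz|/\cos y$. The inclusion of $Z_i$ therefore extends to a locally biholomorphic map
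$$\pi_i:\{y>-\pi/2\}/L_i\mathbb Z\longrightarrow X. \tag{1}$$
The collars $\{-\theta_i<y\le0\}$, where $\sin\theta_i=1/\cosh(L_i/2)$, embed disjointly in $\Sigma$. We use the same kind of *band coordinate* around any closed geodesic of $\Sigma$.

The symbol $\oint$ denotes integration over $\partial\Sigma$ against $dx$. Area integrals are against $dx\,dy$ unless otherwise indicated. For a $(1,0)$-form $A\,dz$, decaying on $Z$ in the second case, Stokes' theorem reads
$$\int_\Sigma A_{\bar z}=\frac i2\oint A,\qquad \int_Z A_{\bar z}=-\frac i2\oint A. \tag{2}$$

On $Z_i$, each $q\in Q(X)$ has an expansion $q=\sum_{k>0}q_ke^{ikz}$ with $k\in(2\pi/L_i)\mathbb Z$. Since $\int_0^\infty e^{-2ky}\cos2y\,dy>0$,
$$\int_{Z_i}|q|^2\psi^2\ \ge\ \frac12\int_{Z_i}|q|^2=L_i\sum_{k>0}\frac{|q_k|^2}{4k}. \tag{3}$$

A vector $v\in T_\Sigma\mathcal T$ is represented by $\bar\phi\psi^2$, where $\phi$ is a holomorphic quadratic differential that is real on $\partial\Sigma$. Its norm is given by $\|v\|^2=\int_\Sigma|\phi|^2\psi^2$. By Ahlfors's lemma [A], applied on the double, the hyperbolic metric has first variation $2\operatorname{Re}(\phi\,dz^2)$. So for every closed geodesic $\gamma$, including the boundary components,
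$$d\ell_\gamma(v)=\operatorname{Re}\int_\gamma\phi\,dx. \tag{4}$$

**Lemma 1.** *Let $\tau$ be a real function on $\partial\Sigma$ whose derivative on each $C_i$ is $\phi$ minus its mean. Then for all $q\in Q(X)$,*
$$d\operatorname{gr}(v)(q)=\int_\Sigma q\bar\phi\psi^2-\frac i2\oint q\tau .$$

*Proof.* Let $m_i$ be the mean of $\phi$ on $C_i$. At time $s$, the arclength coordinate on $C_i$ is $(1+sm_i)x+s\tau(x)+O(s^2)$, up to a rotation. To first order, extend this change of coordinate over $Z_i$ by
$$z\mapsto(1+sm_i)z+s\tau(x)\beta(y),$$
where $\beta$ has compact support and $\beta(0)=1$. Thus $d\operatorname{gr}(v)$ is represented by $\bar\phi\psi^2$ on $\Sigma$ and by $(\tau\beta)_{\bar z}$ on $Z$. Now apply (2). ∎

### Potentials

Let $H$ be a real solution of $\Delta H=2H$, where $\Delta=4\psi^2\partial_z\partial_{\bar z}$, on a region where $\psi\ne0$. Define a vector field and a quadratic differential by
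$$V_H=i\psi^2H_{\bar z},\qquad P_H=-i\psi^{-2}(\psi^2H_z)_z .$$
Then $(V_H)_{\bar z}=\overline{P_H}\,\psi^2$. Differentiating $P_H$ and using $(\log|\psi|)_{z\bar z}=-1/(4\psi^2)$ shows that $P_H$ is holomorphic. On the line $y=0$ of a band coordinate,
$$V_H=\tfrac12(-H_y+iH_x),\qquad P_H=-\tfrac12H_{xy}-\tfrac i2(H_{xx}-H). \tag{5}$$
Write $\mathcal E(H)=\int_\Sigma(|\nabla H|^2+2H^2)\,dA$. For a solution on $\Sigma$ we have $\mathcal E(H)=\oint HH_y$.

**Proposition 2.** *There is a real-linear isomorphism $q\mapsto v_q$ from $Q(X)$ to $T_\Sigma\mathcal T(L)$ such that:*

1. *$d\operatorname{gr}(v_q)$ is represented by $\bar q\psi^2$, so $\|d\operatorname{gr}(v_q)\|_L=\|q\|_L$;*
2. *$d\ell_\gamma(v_q)=\operatorname{Re}\int_\gamma q\,dx$ for every closed geodesic $\gamma\subset\Sigma$;*
3. *$\|v_q\|\le\|q\|_L$.*

*Proof.* On each $Z_i$ put
$$U=\operatorname{Re}\sum_{k>0}b_k(k-\tan y)e^{ikz},\qquad b_k=\frac{-2iq_k}{k(k^2+1)} .$$
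Each term solves $\Delta U=2U$. The function $S=\psi U$ is smooth on all of $Z_i$, and
$$V_U=i(\psi S_{\bar z}-S\psi_{\bar z}),\qquad P_U=-i(S_{zz}-S/4)/\psi .$$
Thus $V_U$ is smooth across the zeros of $\psi$ and decays exponentially. For $p=k\cos y-\sin y$ one computes
$$(\partial_z^2-\tfrac14)(pe^{ikz})=-k(k^2+1)\psi e^{ikz},\qquad(\partial_z^2-\tfrac14)\big(p\,\overline{e^{ikz}}\big)=0 .$$
Hence $P_U=q$. On $y=0$ we have $U=\operatorname{Re}\sum kb_ke^{ikx}$ and $U_y=-\operatorname{Re}\sum(k^2+1)b_ke^{ikx}$. Therefore $\oint UU_y\le0$.

Let $H$ solve $\Delta H=2H$ on $\Sigma$ with $H=U$ on $\partial\Sigma$. Put
$$\phi=q-P_H\ \text{ on }\Sigma,\qquad \tau=\tfrac12(H_y-U_y)\ \text{ on }\partial\Sigma .$$
By (5), on $\partial\Sigma$ we have
$$\phi=\tau_x,\qquad V_H+\tau=V_U .$$
So $\phi$ is real on each $C_i$ and has mean zero there. It defines a vector $v_q$ tangent to $\mathcal T(L)$.

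(1) For $q'\in Q(X)$, Lemma 1 and (2) give
$$d\operatorname{gr}(v_q)(q')=\int_\Sigma q'\bar q\psi^2-\frac i2\oint q'(V_H+\tau)=\int_Xq'\bar q\psi^2 .$$
In particular $q\mapsto v_q$ is injective. It is an isomorphism because the dimensions agree.

(2) By (5), $\operatorname{Re}P_H=-\frac12H_{xy}$ along $\gamma$, and this integrates to zero. Now use (4).

(3) Using (2), the identity $\operatorname{Im}q=-\frac12(H_{xx}-H)$ on $\partial\Sigma$, and integration by parts, we get
$$\begin{aligned}
\|q\|_L^2-\|v_q\|^2&=\operatorname{Re}\int_\Sigma(q+\phi)(V_H)_{\bar z}+\int_Zq\,(V_U)_{\bar z}
=\operatorname{Re}\frac i2\oint(\phi V_H-q\tau)\\
&=-\frac14\oint\tau_xH_x-\frac14\oint\tau(H_{xx}-H)=\frac14\oint\tau H\\
&=\frac18\mathcal E(H)-\frac18\oint UU_y\ \ge0 .\qquad∎
\end{aligned}$$

### The form $\omega_L$ is Kähler

Let $\gamma$ be an interior simple closed geodesic. In its band coordinate, the twist vector $t_\gamma$ is represented by $\frac i2\beta'(y)$, where $\beta$ increases from $0$ to $1$ across a thin collar. This fixes our sign convention for twists. Wolpert's duality [W1] states that $\omega(\cdot,t_\gamma)=d\ell_\gamma$ for the symplectic form $\omega$ of $\mathcal T(L)$. The $d\ell_\gamma$ span the cotangent space, so the $t_\gamma$ span the tangent space.

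Twisting does not change a neighbourhood of $\partial\Sigma$. So the same Beltrami differential represents $d\operatorname{gr}(t_\gamma)$, and Proposition 2 gives
$$2\operatorname{Im}\langle d\operatorname{gr}(t_\gamma),d\operatorname{gr}(v_q)\rangle_L
=2\operatorname{Im}\Big(\frac i2\int_\gamma q\,dx\Big)=d\ell_\gamma(v_q)=\omega(v_q,t_\gamma).$$
Hence $\omega_L(a,b)=2\operatorname{Im}\langle b,a\rangle_L$ for all $a,b$. Thus $\omega_L$ is a positive $(1,1)$-form. It is closed because $\omega$ is.

## 3. The inequalities of Theorem B

Let $|dz|/\psi_0$ be the complete hyperbolic metric of $X$, so that $\|q\|^2=\int_X|q|^2\psi_0^2$. By Wolpert's formula, $\omega_0$ is related to this norm exactly as $\omega_L$ is to $\|\cdot\|_L$. By duality, we must prove
$$\|q\|_L^2<\|q\|^2\le(1+6L_*^2)\|q\|_L^2\qquad(q\neq0). \tag{6}$$

On each component of $\{\psi\ne0\}$, the metric $|dz|/|\psi|$ is the complete hyperbolic metric. The Schwarz lemma gives $|\psi|<\psi_0$, which proves the first inequality. For the second we compare two auxiliary metrics.

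**Step 1: the position of the cylinders.** Let $\mathbb H/\mathbb Z\to X$ be the cover associated with the $i$-th cusp, and let $h$ be the imaginary part on $\mathbb H$. The regions $B_i=\{h>1/2\}$ embed disjointly in $X$. The map (1) lifts to a holomorphic map of punctured discs that preserves the puncture. By the Schwarz lemma,
$$h\ge(y+\pi/2)/L_i\quad\text{on the lift of }Z_i. \tag{7}$$

**Step 2: a metric of curvature at most $-1$.** For $\Lambda\ge1$ let $X_\Lambda=\Sigma\cup\{0\le y<\pi\Lambda/2\}$. Put $\psi_\Lambda=\Lambda\psi$ on $\Sigma$, and $\psi_\Lambda=\Lambda\cos(y/\Lambda)$ on the cylinders. The metric $|dz|/\psi_\Lambda$ is $C^{1,1}$. Its curvature is $-\Lambda^2$ on $\Sigma$ and $-1$ elsewhere. By (3),
$$\int_{X_\Lambda}|q|^2\psi_\Lambda^2\le N_\Lambda\|q\|_L^2,\qquad N_1=1,\quad N_\Lambda=2\Lambda^2\ \ (\Lambda>1). \tag{8}$$

**Step 3: a metric of curvature at least $-1$.** Let $0<\kappa\le4$, and put
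$$\lambda=(1+\kappa^2/4)^{-1/2},\qquad \vartheta=\arctan(\kappa/2),\qquad T=\tfrac12+(\pi-\vartheta)/\kappa .$$
Let $X^T$ be $X$ with all the cusp regions $\{h\ge T\}$ removed. Set $\eta=\lambda\psi_0$ outside the $B_i$. In $B_i\cap X^T$, with $r=h-\frac12$, set
$$\eta=\lambda\Big(\frac{\cos\kappa r}2+\frac{\sin\kappa r}\kappa\Big)=\frac{\sin(\kappa r+\vartheta)}\kappa .$$
The metric $|dz|/\eta$ is $C^{1,1}$ and has curvature at least $-1$. Also $\eta$ vanishes on $\partial X^T$.

Extend $\eta$ by zero. For $\kappa r\le1$ we have $\eta\ge\lambda h(1-\kappa^2r^2/2)$. So $\eta^2\ge\lambda^2h^2(1-\kappa^2r^2)$ for all $r\ge0$.

In the cusp coordinate, the horizontal mean of $|q|^2$ is a nonnegative combination of functions $e^{-ar}$ with $a\ge4\pi>12$. For such $a$,
$$\frac{\int_0^\infty r^2h^2e^{-ar}dr}{\int_0^\infty h^2e^{-ar}dr}=\frac{2(a^2+12a+48)}{a^2(a^2+4a+8)}\le\frac1{40}.$$
Since $\psi_0=h$ in $B_i$, it follows that
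$$\int_{X^T}|q|^2\eta^2\ge\frac{1-\kappa^2/40}{1+\kappa^2/4}\,\|q\|^2. \tag{9}$$

**Step 4: comparison.** Suppose that
$$T<\pi(\Lambda+1)/(2L_*). \tag{10}$$
By (7), the closure of $X^T$ is a compact subset of $X_\Lambda$. The $C^{1,1}$ function $\log(\eta/\psi_\Lambda)$ tends to $-\infty$ on $\partial X^T$. The curvature bounds give, almost everywhere,
$$4\partial_z\partial_{\bar z}\log(\eta/\psi_\Lambda)\ge\psi_\Lambda^{-2}-\eta^{-2}.$$
So this function is subharmonic wherever it is positive. The maximum principle gives $\eta\le\psi_\Lambda$. With (8) and (9),
$$\|q\|^2\le N_\Lambda\,\frac{1+\kappa^2/4}{1-\kappa^2/40}\,\|q\|_L^2 .$$

If $L_*\le2$, take $\Lambda=1$ and $\kappa=2L_*$. Then $T<\frac12+\frac\pi{2L_*}<\frac\pi{L_*}$, so (10) holds. The constant is $(1+L_*^2)/(1-L_*^2/10)\le1+3L_*^2$.

If $L_*>2$, take $\Lambda=1.1L_*$ and $\kappa=2$. Then $T=\frac12+\frac{3\pi}8<0.55\pi$, so (10) holds. The constant is $2.42\cdot\frac{20}9L_*^2<6L_*^2$.

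This proves (6) and Theorem B. ∎

## 4. Proof of Theorem A

**Part (a).** For $v$ tangent to $\mathcal T(L)$, Proposition 2 and (6) give
$$\|v\|^2\le\|d\operatorname{gr}(v)\|_L^2\le(1+6L_*^2)\|d\operatorname{gr}(v)\|^2 .$$

We prove the upper bound for every $v\in T_\Sigma\mathcal T$. Near $C_i$ write $\phi=\sum_k\phi_{i,k}e^{ikz}$, where $\phi_{i,-k}=\overline{\phi_{i,k}}$. We have $\int_0^{\theta_i}\cos^2y\,dy\ge\theta_i/2$ and $\theta_i\ge1/\cosh(L_*/2)$. Integrating $|\phi|^2\psi^2$ over the collars therefore gives
$$\sum_iL_i\Big(\tfrac12\phi_{i,0}^2+\sum_{k>0}|\phi_{i,k}|^2\Big)\le\cosh(L_*/2)\,\|v\|^2. \tag{11}$$
By (3), (11) and $k\ge2\pi/L_*$,
$$\frac12\Big|\oint q\tau\Big|\le\sum_iL_i\sum_{k>0}\frac{|q_{i,k}||\phi_{i,k}|}{2k}
\le\Big(\int_Z|q|^2\psi^2\Big)^{1/2}\Big(\frac{L_*}{2\pi}\cosh\frac{L_*}2\Big)^{1/2}\|v\| .$$
Lemma 1 and Cauchy–Schwarz now give the stated upper bound for $\|d\operatorname{gr}(v)\|_L^2$. By (6), this quantity is at least $\|d\operatorname{gr}(v)\|^2$.

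**Part (b).** Given $v\in T_\Sigma\mathcal T$, put $m_i=dL_i(v)/L_i=\phi_{i,0}$ and
$$N(v)^2=\sum_iL_im_i^2=4\sum_i\big(d\sqrt{L_i}\,(v)\big)^2 .$$
By (11), $N(v)^2\le2\cosh(R/2)\|v\|^2$. Together with the upper bound just proved, this bounds the differential from above.

For the lower bound we construct a short vector $v'$ with $dL(v')=dL(v)$. Let $H$ minimize $\mathcal E$ among functions with mean $-2m_i$ on each $C_i$. Then $\Delta H=2H$, and $H_y$ is constant on each $C_i$. By (5), $\phi'=iP_H$ equals $\frac12(H_{xx}-H)$ on $C_i$. This is real with mean $m_i$, so $\phi'$ defines a vector $v'$ with $dL(v')=dL(v)$. By (2) and (5),
$$\|v'\|^2=\frac12\operatorname{Re}\oint\phi'V_H=\frac18\oint HH_y=\frac18\mathcal E(H).$$
Compare $H$ with the function equal to $-2m_i(1+y/\theta_i)$ on the collars and zero elsewhere. Since $1+y/\theta_i\le\cos y$ there,
$$\|v'\|^2\le\sum_iL_im_i^2\Big(\frac1{2\theta_i}+\theta_i\Big)\le3\cosh(R/2)\,N(v)^2 .$$
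Put $a^2=1+6R^2$ and $b^2=1+\frac R{2\pi}\cosh\frac R2$. Applying (a) to $v-v'$ gives
$$\|v\|\le a\|d\operatorname{gr}(v)\|+(1+ab)\|v'\|\le Ce^R\big(\|d\operatorname{gr}(v)\|+N(v)\big).$$

Teichmüller space is uniquely geodesic for the Weil–Petersson metric, and length functions are convex along geodesics [W2]. By doubling, $\{L_*\le R\}$ is geodesically convex, and so is the target. The map is bijective, so the bounds on its differential give the same bounds on distances. These pass to the metric completions, which are the corresponding parts of the augmented spaces [Ma]. ∎

## 5. Proof of Theorem C

Let $\Phi$ be the Strebel differential of $X$ with perimeters $L$. Write
$$\pi_i^*\Phi=f\,dz^2,\qquad u=\sqrt f-1,\qquad\operatorname{Re}\sqrt f\ge0 .$$
The perimeters of the two cylinders at each puncture agree, so $f\to1$ exponentially as $y\to\infty$.

### 5.1. An energy bound

The following length–area estimate is in the spirit of the energy estimates in [Du].

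**Lemma 3.** $\displaystyle\int_\Sigma|\Phi|+\int_Z|u|^2\le2\pi|\chi|$.

*Proof.* Let $\sigma=|\Phi|^{1/2}$. Let $\rho$ be the density of the grafted metric, which is hyperbolic on $\Sigma$ and flat on $Z$. A closed horizontal trajectory around the $i$-th puncture has $\sigma$-length $L_i$ and $\rho$-length at least $L_i$. By Fubini,
$$\int_X(\rho^2-\sigma^2)\ge2\int_X\sigma(\rho-\sigma)\ge0 .$$
That is, $\int_\Sigma|\Phi|+\int_Z(|f|-1)\le2\pi|\chi|$.

Every regular vertical trajectory issuing from the $i$-th puncture is an essential arc, so it crosses each circle $y=\text{const}$ in $Z_i$. Thus $\int\operatorname{Re}\sqrt f\,dx\ge L_i$ on each such circle. Now use $|u|^2=(|f|-1)-2(\operatorname{Re}\sqrt f-1)$. ∎

### 5.2. Good intervals

The spine has at most $3|\chi|$ edges, and their projections tile $\partial\Sigma$. Let $x\mapsto x^*$ be the orientation-reversing isometry exchanging the two projections of an edge. Let $\delta(x)$ be the distance from $x$ to the endpoints of the projection containing it.

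Lift an edge to the universal cover of $\hat\Sigma$. Let $z,z'$ be band coordinates for the two adjacent boundary lines, centred at the feet of their common perpendicular. Then $x^*=-x$. Let the perpendicular have length $a$, and put $b=\tanh(a/2)$. The disc coordinates $\xi=\tanh(z/2)$ and $\xi'=\tanh(z'/2)$ satisfy $\xi'=-(\xi+ib)/(1-ib\xi)$. Equivalently,
$$e^{z+z'}=\frac{1-ibe^z}{1+ibe^{-z}} .$$
The point of the edge that projects to $x$ is at distance $d$ from the boundary, where $\tanh d=b\cosh x$. So $b\cosh x<1$ throughout the projection, which implies $b\cosh x\le1/\cosh\delta(x)$. For a large absolute constant $\delta_0$, we conclude that
$$z'=-z+O(e^{-\delta(x)}),\qquad dz'/dz=-1+O(e^{-\delta(x)}) \tag{12}$$
on the rectangle $\{\delta(x)\ge\delta_0,\ -1\le y\le0\}$ below the projection.

For $x\in\partial\Sigma$ define the cone $K_x=\{s+iy:|s-x|\le y+\frac12\}$.

**Lemma 4.** *There is a $*$-invariant family of $M\le C|\chi|$ disjoint closed intervals in $\partial\Sigma$, called good, whose complement has length at most $C|\chi|$. Every $x$ in a good interval satisfies $\delta(x)\ge\delta_0+2$, and $|f-1|\le1/4$ on $K_x$.*

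*Proof.* Let $\Omega$ be the union of the cylinders and the rectangles above, taken in the domains of the maps (1). Let $e(x)$ be the integral of $|u|^2$ over the vertical line in $\Omega$ through $x$.

A point of a rectangle lies either in $\Sigma$, between the edge and its projections, or in the cylinder above the opposite projection. So the images of the rectangles have bounded overlap. In the first case use $|u|^2\le|f|+1$. In the second, (12) gives $|u|\le2|u'|+O(e^{-\delta})$, where $u'$ is computed in the coordinate $z'$. Lemma 3 then gives $\oint e\le C|\chi|$.

Call $x$ *bad* if it fails one of the two stated conditions. Suppose $\delta(x)\ge\delta_0+2$ but $|f-1|>1/4$ at a point of $K_x$ of height $y$. The disc of radius $\varrho=\frac12\max(1,y)$ about that point lies in the lift of $\Omega$. By the mean value inequality and $|f-1|\le2|u|+|u|^2$, the mean of $|u|^2$ on this disc is at least $c$. Hence
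$$\int_{x-4\varrho}^{x+4\varrho}e\ge c\varrho^2\ge c\varrho/2 .$$
So the uncentred Hardy–Littlewood maximal function of $e$ is bounded below by an absolute constant on $[x-1,x+1]$.

Let $B$ be the open $1$-neighbourhood of the bad set. The weak $(1,1)$ inequality and the bound on the number of edges show that $B$ has length at most $C|\chi|$. Each component of $B$ has length at least $2$ or is a whole boundary circle, so there are at most $C|\chi|$ components. Take as good intervals the nondegenerate components of the complement of $B\cup B^*$. ∎

### 5.3. Reduction to a holomorphic function

Suppose $C_i$ contains a good interval. Let $W_i\subset\mathbb C$ be the union of the cones $K_x$ over all lifted good points. This is the region above a Lipschitz graph, and $\sqrt f$ is holomorphic on it.

For large $y$, let $F$ be the flat coordinate of $\Phi$ with $F'=\sqrt f$ and with $\operatorname{Im}F$ equal to the distance from the critical graph. Continue $F$ to $W_i$, and put $G=F-z$. Then $G$ is periodic and $G'=u$. For a good interval $J$ put
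$$\Delta_J=\operatorname{Re}\int_Ju\,dx .$$

Let $x$ be a good point in a projection of the edge dual to $\alpha$. On $K_x$, the vertical trajectories of $\Phi$ make an angle less than $\pi/4$ with the vertical. So the trajectory through $x$, followed upwards, stays in $K_x$ and tends to the puncture. By (12), the same point lies in $K_{x^*}$ in the coordinate $z'$, and the other half of the trajectory tends to the puncture within that cone. The trajectory therefore belongs to the vertical strip of $\Phi$ in the class $\alpha$, whose width is $w_X(\alpha)$.

Any two lifted good points of $C_i$ are joined in $W_i$ by a *tent*: a segment of slope $1$ followed by a segment of slope $-1$. Since $|\arg F'|<\pi/4$, the function $\operatorname{Re}F$ increases along the tent. So distinct good points of the projection give distinct trajectories of the strip, and
$$w_X(\alpha)\ge\sum_J(|J|+\Delta_J),$$
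where $J$ runs over the good intervals in that projection. As $w_\Sigma$ and $w_X$ have the same total weight,
$$\|w_\Sigma-w_X\|_{\ell^1}=2\sum_\alpha\big(w_\Sigma(\alpha)-w_X(\alpha)\big)_+\le C|\chi|+2\sum_J|\Delta_J|. \tag{13}$$

On a vertical strip, the flat coordinates coming from its two ends add up to a real constant. With (12), this gives
$$G(x)+G(x^*)=c_J+O(e^{-\delta(x)})\quad\text{on }J,\qquad c_J\in\mathbb R. \tag{14}$$

### 5.4. The bound with an absolute constant

Let $E_J=\int_{J\times[0,\infty)}|u|^2$, so that $\sum_J E_J\le2\pi|\chi|$. By Cauchy's theorem we may compute $\Delta_J$ along the tent over $J$.

On either side of this tent, let $z_r$ be the point at distance $r\le|J|/\sqrt2$ from the endpoint of $J$. The disc $D_r$ of radius $r/2$ about $z_r$ lies above $J$. Hence
$$|u(z_r)|^2\le\min\Big\{1,\ \frac4{\pi r^2}\int_{D_r}|u|^2\Big\}. \tag{15}$$
A given point belongs to $D_r$ only for $r$ in an interval whose endpoints have ratio $3$. So $\int|u(z_r)|^2r\,dr\le CE_J$, and Cauchy–Schwarz gives
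$$|\Delta_J|\le C+C\sqrt{E_J\log(2+|J|)} .$$
Sum over $J$, using Cauchy–Schwarz, concavity of the logarithm, $M\le C|\chi|$ and $\sum|J|\le t$. This gives
$$\sum_J|\Delta_J|\le C|\chi|\sqrt{\log(2+t/|\chi|)} .$$
By (13), the second bound in Theorem C follows.

### 5.5. The bound independent of the lengths

In this subsection implied constants may depend on $\chi$. We show that $\Delta_J=O(1)$. The key point is that the constants in (14) are real, which rules out logarithmic growth of $\operatorname{Re}G$.

List the lengths of the good intervals as $l_1\le\dots\le l_M$, and put $l_0=0$. It suffices to bound the contribution of each range $l_j\le r\le l_{j+1}$ to $\operatorname{Re}\int u\,dz$ along each side of each tent. By (15), $|u(z_r)|=O(1/(1+r))$.

Fix $j$, and call a good interval *long* if its length exceeds $l_j$. The complement of the long intervals has total length at most $R_j=D(1+l_j)$, where $D\ge1$ depends only on $\chi$. If $l_{j+1}\le8R_j$, the range contributes $O(1)$. So assume $l_{j+1}>8R_j$.

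A *gap* is an interval $[p,p']$ between consecutive long intervals on a boundary circle. For $R_j\le r\le l_{j+1}/2$, join $p-r$ to $p'+r$ by three pieces: a quarter circle about $p$, the segment $[p,p']+ir$, and a quarter circle about $p'$. Let $\Gamma_r$ be the union of these paths over all gaps.

The $\Gamma_r$ are parallel curves of length $O(r)$ in the domain of $G$. By Lemma 3 and Cauchy–Schwarz, we can choose $r_1\in[R_j,2R_j]$ and $r_2\in[l_{j+1}/4,l_{j+1}/2]$ with
$$\int_{\Gamma_{r_1}\cup\Gamma_{r_2}}|u|\,|dz|=O(1). \tag{16}$$
The ranges $[l_j,r_1]$ and $[r_2,l_{j+1}]$ contribute $O(1)$.

Let $p$ be an endpoint of a long interval, and let $\vartheta$ be a direction in the quadrant above that interval. Put
$$A_p(\vartheta)=\operatorname{Re}\big[G(p+r_2e^{i\vartheta})-G(p+r_1e^{i\vartheta})\big],$$
and let $A_p$ be its value in the horizontal direction. By (16), $A_p(\vartheta)=A_p+O(1)$. It therefore remains to show that $A_p=O(1)$.

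For a gap $[p,p']$, (16) and the real part of (14) give
$$A_{p'}=A_p+O(1),\qquad A_{(p')^*}=-A_{p'}+O(1). \tag{17}$$
Next integrate $d\operatorname{Im}G$ along the path over this gap, and then integrate against $dr/r$. On the two quarter circles use the Cauchy–Riemann equation $\partial_\vartheta\operatorname{Im}G=r\,\partial_r\operatorname{Re}G$. The horizontal segments contribute at most $\|u\|_{L^2(Z)}\sqrt{(p'-p)/r_1}=O(1)$. We obtain
$$\int_{r_1}^{r_2}\operatorname{Im}\big[G(p-r)-G(p'+r)\big]\frac{dr}r=\pi A_p+O(1). \tag{18}$$

Starting from any gap $[p_1,p_1']$, define successive gaps by $p_{k+1}=(p_k')^*$. This rule permutes the gaps, so $p_{m+1}=p_1$ for some even $m$ with $2\le m\le2M$. The imaginary part of (14) gives
$$\operatorname{Im}G(p_k'+r)=-\operatorname{Im}G(p_{k+1}-r)+O(e^{-r}).$$
Sum (18) over these $m$ gaps with signs $(-1)^{k-1}$. The left sides telescope to $O(1)$. By (17), the right sides add up to $m\pi A_{p_1}+O(1)$. Hence $A_{p_1}=O(1)$, and then $A_{p_1'}=O(1)$ by (17).

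Thus $\Delta_J=O(1)$ for every $J$, and (13) completes the proof of Theorem C. ∎

## 6. Sharpness

**The order in Theorem B.** Mirzakhani's volume $V_{g,n}(s,\dots,s)$ is a polynomial in $s$ of degree exactly $2(3g-3+n)$ [Mi]. Integrating top powers over moduli space shows that $\omega_{(s,\dots,s)}\le K\omega_0$ forces $K\ge c_{g,n}s^2$. Since $V_{0,4}(s,s,s,s)=2\pi^2+2s^2$, the number $6$ cannot be replaced by any number below $1/\pi^2$.

**Exponential growth in Theorem A.** Build a one-holed torus from two right-angled hexagons by gluing along three arcs of the same small length $a$. Then $\cosh(L/6)=\cosh a/(\cosh a-1)$, so $a\asymp e^{-L/12}$.

The three simple closed geodesics that each miss one arc have a common length $\ell$. The trace formula for a product shows that two of them cross at an angle $\vartheta$ with
$$|\cos\vartheta|=\frac{\cosh(\ell/2)}{1+\cosh(\ell/2)}\ge\frac12 .$$
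By the cosine formula [W1] and Theorem B, one of their twist vectors $v$ satisfies $\|d\operatorname{gr}(v)\|_L\ge1/2$.

The three arc lengths $a_j$ are coordinates on $\mathcal T$. A complete geodesic that crosses an arc and misses the boundary meets the arc at an angle whose cosine is at most $\tanh a$ in absolute value, by the angle of parallelism. So $|da_j(v)|\le a$.

For disjoint or equal short geodesics, Wolpert [W3] proves
$$\langle\nabla\ell_\alpha,\nabla\ell_\beta\rangle=\tfrac2\pi\ell_\alpha\delta_{\alpha\beta}+O(\ell_\alpha^2\ell_\beta^2).$$
Applied to the doubled arcs, this gives $\|v\|^2\le C\sum_j da_j(v)^2/a\le Ca$. With (6),
$$\|d\operatorname{gr}(v)\|^2\ge c\,L^{-2}e^{L/12}\,\|v\|^2 .$$

**The rate in Theorem C.** Take a one-holed torus with simple geodesics $\gamma,\gamma'$ that cross once at a right angle. Fix a small length $\ell$ for $\gamma$, and let the boundary length $t$ tend to infinity. The length $\ell'$ of $\gamma'$ then also tends to infinity.

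Each of the two geodesics is fixed pointwise by a reflection. Both reflections preserve the spine and the Strebel graph. The complement of either graph in $X$ is a punctured disc, in which a reflection fixes no closed curve pointwise. So both graphs equal $\gamma\cup\gamma'$.

Let $\alpha$ be the arc dual to $\gamma$, and let $a$ be its length. Pentagon and quadrilateral trigonometry give
$$\tanh\frac a2=\frac{\coth(\ell'/2)}{\cosh(\ell/2)},\qquad\tanh\frac{w_\Sigma(\alpha)}2=\frac{\tanh(\ell/2)}{\cosh(a/2)} .$$
Hence $w_\Sigma(\alpha)\to\log\cosh\ell$ as $t\to\infty$.

In the collar $|y|\le1$ of $\gamma$, write $\Phi=\sum f_ke^{ikz}dz^2$ with $k\in(2\pi/\ell)\mathbb Z$. Lemma 3 gives $|f_k|\le C\ell^{-1}e^{-|k|/2}$. Since $\Phi$ vanishes at $\gamma\cap\gamma'$, we also have $|f_0|\le\sum_{k\ne0}|f_k|$. Therefore
$$w_X(\alpha)=\int_\gamma|\Phi|^{1/2}\le Ce^{-\pi/(2\ell)} .$$
For small fixed $\ell$, this bound is less than $\frac12\log\cosh\ell$. So on the once-punctured torus, $\sup\|\Psi_t-\Psi_\infty\|_{\ell^1}\ge c/t$ for all large $t$.
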